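\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Hysteresis and Optimal Control Mechanisms --\\ A Short Proof Without Bifurcation Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer who sets the temperatures of two Q-learning agents can influence where their play ends up. For $2\times2$ coordination games, Yang, Piliouras and Basanta turned this into two mechanisms. The \emph{hysteresis mechanism} selects a pure Nash equilibrium, and the \emph{optimal control mechanism} reaches a stable state with higher welfare than both pure equilibria. Their proofs rest on a detailed description of the bifurcation diagram. We derive both results directly from linear differential inequalities, with no counting of equilibria, no global convergence theorem, and one case for each mechanism. We also show that a tie in the payoffs must be excluded from the first result, and that the second does not extend to the mixed Nash equilibrium.
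\end{abstract}

\section{Introduction}

Populations that learn from experience remember their past. An intervention that has long been withdrawn may still decide which convention they follow, an effect known as hysteresis. Boltzmann Q-learning is a simple model of this. Each agent has a temperature that measures how much it explores, and a temporary change of temperature can move play from one equilibrium to another \cite{WHOBJ,KG}.

Yang, Piliouras and Basanta \cite{YPB} built two mechanisms on this effect. To prove that they work, they first show that all trajectories converge, using the Poincar\'e--Bendixson and Bendixson--Dulac theorems. They then prove three theorems on the direction, the folds and the stability of the branches of equilibria. Finally they navigate these branches, with three procedures for the first mechanism and eight cases for the second.

\emph{Our goal} is to obtain the same guarantees without this machinery. The bifurcation diagram describes the system at all temperatures, but a designer needs only a few, and may choose them where the dynamics is easy. It is easy when one player is very cold, since that player is then driven toward a pure action and hardly reacts to the other.

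\subsection*{Our contribution.}

We give self-contained proofs of the two main results of \cite{YPB}, Theorems~4 and~5 there.

For the \emph{hysteresis mechanism} (Theorem~\ref{thm:hyst}), we heat one player until its play is nearly uniform and keep the other at temperature zero. The cold player commits to its best reply to uniform play, and the hot player follows when cooled.

For the \emph{optimal control mechanism} (Theorem~\ref{thm:opt}), we choose the target first and read the temperatures off it. Between the target and the best pure equilibrium, the vector field lies below its linearization. One inequality, the positivity of a $2\times2$ determinant, then gives both stability and convergence (Lemma~\ref{lem:trap}).

Both proofs follow actual trajectories, so the system need not be in equilibrium while the temperatures change. From the theory of differential equations we use only existence and uniqueness of solutions, scalar linear differential inequalities, and stability by linearization.

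\section{Preliminaries}

\subsection{Game Theory Basics: Coordination games}

Two players have two actions each. Player~1 earns $a_{ij}$ and Player~2 earns $b_{ij}$ for playing $i$ against $j$. A \emph{state} $(x,y)\in[0,1]^2$ lists the probabilities with which they play their first actions. Throughout, the game is a \emph{coordination game}, meaning that
\[
a_X=a_{11}-a_{21},\quad b_X=a_{22}-a_{12},\quad a_Y=b_{11}-b_{21},\quad b_Y=b_{22}-b_{12}
\]
are all positive. We write
\[
\alpha=a_X+b_X,\qquad \beta=a_Y+b_Y,\qquad p=b_X/\alpha,\qquad q=b_Y/\beta .
\]
The advantage of the first action over the second is $\alpha(y-p)$ for Player~1 and $\beta(x-q)$ for Player~2. So the pure Nash equilibria (PNE) are $(0,0)$ and $(1,1)$, and the mixed equilibrium is $(q,p)$.

Let $\sigma(s)=1/(1+e^{-s})$. This function is increasing, satisfies $\sigma'=\sigma(1-\sigma)$, and is concave on $[0,\infty)$.

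\begin{definition}[Quantal response equilibrium \cite{MP}]
A state is a QRE for temperatures $T_x,T_y>0$ if $x=\sigma(\alpha(y-p)/T_x)$ and $y=\sigma(\beta(x-q)/T_y)$. A state is \emph{QRE achievable} if it lies in the closure of the set of all QREs.
\end{definition}

\subsection{Efficiency of a state}

The \emph{social welfare} is the total expected payoff,
\begin{align*}
SW(x,y)={}&xy(a_{11}+b_{11})+x(1-y)(a_{12}+b_{21})\\
&+(1-x)y(a_{21}+b_{12})+(1-x)(1-y)(a_{22}+b_{22}),
\end{align*}
and its maximizers are called \emph{socially optimal}. Since $SW$ is affine in each variable, some vertex of the square is socially optimal. As in \cite[Section~5.3]{YPB}, the benchmark for a mechanism is the set of pure Nash equilibria. Section~\ref{sec:mixed} shows that this choice is necessary.

\section{The Model}

\subsection{Q-learning Dynamics}

With two actions, the Q-learning dynamics \cite{SC,TVL} reads
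\[
\dot x=x(1-x)\Big[\alpha(y-p)-T_x\ln\frac{x}{1-x}\Big],\qquad
\dot y=y(1-y)\Big[\beta(x-q)-T_y\ln\frac{y}{1-y}\Big].
\]
Following \cite{KG}, we substitute $x=\sigma(u)$ and $y=\sigma(v)$ in the interior of the square. This gives
\begin{equation}\label{eq:dyn}
\dot u=\alpha(y-p)-T_xu,\qquad \dot v=\beta(x-q)-T_yv .
\end{equation}
The right-hand side is globally Lipschitz in $(u,v)$, so an interior state remains interior at all times. For positive temperatures, the rest points of \eqref{eq:dyn} are the QREs.

\begin{definition}[Mechanism]
A mechanism is a finite sequence of steps, each of which either waits or changes one temperature to a value in $[0,\infty)$. The final temperatures are kept forever. The mechanism \emph{steers} the system to a state if the resulting trajectory converges to that state.
\end{definition}

Waiting times may depend on the initial state. The vertices of the square are fixed at all temperatures, so starting from a PNE means starting from an interior state close to it, as it does in \cite{YPB}.

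\subsection{Relabeling the Game}

We may exchange the two players. We may also exchange the two actions of both players, which sends $(x,y)$ to $(1-x,1-y)$ and swaps $a_X$ with $b_X$ and $a_Y$ with $b_Y$. Both relabelings preserve coordination games, the dynamics and the welfare. We do not impose the normalization $a_X\ge b_X$ of \cite{YPB}, and use the relabelings to fix the position of the target instead.

\section{Hysteresis Effect and Trajectory Analysis}

\subsection{Heating one player: An example}

\begin{example}
Take $(a_X,b_X,a_Y,b_Y)=(10,5,2,4)$, the game of \cite[Example~1]{YPB}, so that $p=1/3$ and $q=2/3$. Set $T_x=0$ and $T_y=8$. Whatever Player~1 does, $\dot v\ge-4-8v$, and so $\liminf y\ge\sigma(-1/2)>1/3$. Player~1 therefore comes to prefer the first action, and $x\to1$. Once $x>2/3$, Player~2 prefers it too, and the heating can stop.
\end{example}

This computation is all that the hysteresis mechanism needs. For the optimal control mechanism we must also stop at an interior state.

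\subsection{Reaching a prescribed QRE}

Fix a target $(x^*,y^*)=(\sigma(u^*),\sigma(v^*))$ with
\begin{equation}\label{eq:target}
\max\{q,\tfrac12\}<x^*<1,\qquad \max\{p,\tfrac12\}<y^*<1 .
\end{equation}
Then $u^*,v^*>0$, and by \eqref{eq:dyn} the target is a QRE for the positive temperatures
\begin{equation}\label{eq:temps}
T_x^*=\frac{\alpha(y^*-p)}{u^*},\qquad T_y^*=\frac{\beta(x^*-q)}{v^*}.
\end{equation}
Let $Q=(x^*,1)\times(y^*,1)$, and put $k=\alpha y^*(1-y^*)$ and $\ell=\beta x^*(1-x^*)$.

\begin{lemma}\label{lem:trap}
For a target satisfying \eqref{eq:target}, the following hold.
\begin{enumerate}
\item A trajectory in $Q$ stays in $Q$ as long as $T_x\le T_x^*$ and $T_y\le T_y^*$, even if the temperatures vary.
\item Suppose that $k\ell<T_x^*T_y^*$. Then at temperatures $(T_x^*,T_y^*)$ the target is asymptotically stable, and every trajectory in $Q$ converges to it.
\end{enumerate}
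\end{lemma}

\begin{proof}
Put $\xi=u-u^*$ and $\eta=v-v^*$, so that $Q=\{\xi>0,\ \eta>0\}$. In $Q$ we have $y>y^*$ and $u>0$, hence
\[
\dot\xi=\alpha(y-p)-T_xu\ \ge\ \alpha(y^*-p)-T_x^*u=-T_x^*\xi ,
\]
and likewise $\dot\eta\ge-T_y^*\eta$. Thus neither $\xi$ nor $\eta$ can reach zero in finite time, which proves part~1.

At temperatures $(T_x^*,T_y^*)$ the system is
\[
\dot\xi=\alpha(y-y^*)-T_x^*\xi,\qquad \dot\eta=\beta(x-x^*)-T_y^*\eta .
\]
Its Jacobian at the target is $\left(\begin{smallmatrix}-T_x^*&k\\ \ell&-T_y^*\end{smallmatrix}\right)$. The trace is negative and the determinant is positive, so the target is asymptotically stable. Since $\sigma$ is concave on $[0,\infty)$, in $Q$ we have $\alpha(y-y^*)\le k\eta$ and $\beta(x-x^*)\le\ell\xi$. Choose $\lambda$ with $k/T_y^*<\lambda<T_x^*/\ell$, and let $V=\xi+\lambda\eta$. In $Q$,
\[
\dot V\le-(T_x^*-\lambda\ell)\,\xi-(T_y^*-k/\lambda)\,\lambda\eta\le-cV,
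\]
where $c>0$ is the smaller of the two expressions in parentheses. The trajectory stays in $Q$ by part~1, so $V\to0$. As $\xi$ and $\eta$ are positive, both tend to zero.
\end{proof}

\section{Mechanism Design}

\subsection{Hysteresis Mechanism: Heat One Player, Then Cool}

\begin{theorem}[Hysteresis Mechanism]\label{thm:hyst}
Consider a $2\times2$ coordination game.
\begin{enumerate}
\item If $a_X>b_X$ or $a_Y>b_Y$, then a mechanism steers the system from any interior state to $(1,1)$.
\item Otherwise, no mechanism steers the system to $(1,1)$ from an interior state with $x,y<1/2$.
\end{enumerate}
By relabeling, $(0,0)$ can be reached from every interior state if and only if $a_X<b_X$ or $a_Y<b_Y$.
\end{theorem}

\begin{proof}
For part~1, exchange the players if necessary so that $a_X>b_X$. The mechanism is:
\begin{enumerate}
\item[(H)]
\begin{enumerate}
\item Set $T_y$ to any value $T>b_Y/\ln(a_X/b_X)$, and then set $T_x=0$.
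\item Wait until $x>q$ and $y>p$.
\item Set $T_y=0$.
\end{enumerate}
\end{enumerate}
The condition on $T$ says that $\sigma(-b_Y/T)>p$. At the temperatures of step~(a) we have $\dot v\ge-b_Y-Tv$, so $\liminf v\ge-b_Y/T$ and $\liminf y>p$. Hence $\dot u=\alpha(y-p)$ is eventually bounded below by a positive constant, and $x\to1$. The wait in step~(b) is therefore finite.

After step~(c), both $\dot u=\alpha(y-p)$ and $\dot v=\beta(x-q)$ are positive. While they are positive, $x$ and $y$ increase, so the two derivatives never fall below their initial values. Thus $u,v\to\infty$, that is, $(x,y)\to(1,1)$.

In part~2 we have $p,q\ge1/2$. While $u,v<0$, equation~\eqref{eq:dyn} gives $\dot u\le-T_xu$ and $\dot v\le-T_yv$. So $u(t)\le u(0)\exp(-\int_0^tT_x)<0$, and similarly for $v$. Hence $x,y<1/2$ forever.
\end{proof}

To recover \cite[Theorem~4]{YPB}, take the target to be the socially optimal PNE. Under the normalization $a_X\ge b_X$, that theorem asserts that $(0,0)$ can be reached when $a_Y<b_Y$, and that $(1,1)$ can always be reached. Theorem~\ref{thm:hyst} gives both assertions, except for the target $(1,1)$ when $a_X=b_X$ and $a_Y\le b_Y$. There part~2 shows that the assertion fails. Exchanging the actions turns this tie into the case that \cite{YPB} already excludes, so it should be read as excluded too.

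\subsection{Efficiency of QREs: An example}\label{sec:mixed}

The next game shows how a QRE can beat both pure equilibria, and why the mixed equilibrium must be left out of the comparison.

\begin{example}\label{ex:mixed}
Let
\[
(a_{ij})=\begin{pmatrix}4&10\\0&11\end{pmatrix},\qquad (b_{ij})=\begin{pmatrix}11&0\\10&4\end{pmatrix}.
\]
Then $\alpha=\beta=5$, $p=1/5$, $q=4/5$, and $SW=15+5x-15y+10xy$. Both PNEs have welfare $15$, while the optimum $(1,0)$ has welfare $20$. The state $(0.99,0.6)$ satisfies \eqref{eq:target}, so it is a QRE, and its welfare is $16.89$.

However, no QRE achievable state beats the mixed equilibrium, whose welfare is $17.6$. Indeed, $SW$ increases in $x$ and decreases in $y$. If $x\le1/2$, then $SW\le SW(1/2,0)=17.5$. If $y\ge1/2$, then $SW\le SW(1,1/2)=17.5$. Any other QRE has $u>0>v$, so $y>p$ and $x<q$ by \eqref{eq:dyn}, and $SW<SW(q,p)$. By continuity, $SW\le17.6$ at every QRE achievable state.
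\end{example}

\subsection{Optimal Control Mechanism: Move Along an Edge}

\begin{theorem}[Optimal Control Mechanism]\label{thm:opt}
Consider a $2\times2$ coordination game in which neither PNE is socially optimal, and let $E$ be a PNE of largest welfare. There are a state $(x^*,y^*)$ and temperatures $T_x^*,T_y^*>0$ such that:
\begin{enumerate}
\item $(x^*,y^*)$ is an asymptotically stable QRE for these temperatures, and $SW(x^*,y^*)>SW(E)$.
\item A mechanism steers the system to $(x^*,y^*)$ from any interior state close enough to $E$, with any initial temperatures $T_x\le T_x^*$ and $T_y\le T_y^*$.
\item If $E$ can be reached from every interior state according to Theorem~\ref{thm:hyst}, then so can $(x^*,y^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Relabel the actions so that $E=(1,1)$, and then the players so that $(1,0)$ is socially optimal. Fix any $y^*$ with $\max\{p,1/2\}<y^*<1$. As $x^*\to1$,
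\[
SW(x^*,y^*)\ \longrightarrow\ y^*\,SW(1,1)+(1-y^*)\,SW(1,0)>SW(E),
\]
and, because $u^*(1-x^*)=u^*/(1+e^{u^*})\to0$,
\[
\frac{k\ell}{T_x^*T_y^*}=\frac{v^*y^*(1-y^*)}{y^*-p}\cdot\frac{u^*x^*(1-x^*)}{x^*-q}\ \longrightarrow\ 0 .
\]
So for $x^*$ close to $1$, condition \eqref{eq:target} holds, the welfare exceeds $SW(E)$, and $k\ell<T_x^*T_y^*$. Lemma~\ref{lem:trap} now gives part~1. The mechanism for part~2 is:
\begin{enumerate}
\item[(O)]
\begin{enumerate}
\item Raise $T_x$ to $T_x^*$.
\item Raise $T_y$ to $T_y^*$.
\end{enumerate}
\end{enumerate}
Every interior state close enough to $E$ lies in $Q$. By Lemma~\ref{lem:trap}, the trajectory stays in $Q$ during these steps and then converges to $(x^*,y^*)$. For part~3, run (H), wait at zero temperatures until the state enters $Q$, and run (O).
\end{proof}

Parts~1 and~2 are \cite[Theorem~5]{YPB}. Our argument also reaches the particular targets named in the proof given there. With $m=\max\{p,1/2\}$, the state $(x^*,y^*)$ may be taken arbitrarily close to $(1,m)$. Undoing the relabelings turns $(1,m)$ into each of the eight targets (A1)--(B4) of that proof. If the payoffs are nonnegative, then
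\[
SW(1,0)=a_{12}+b_{21}<a_{22}+b_{11}\le SW(0,0)+SW(1,1)\le2\,SW(1,1),
\]
so $SW(1,m)\ge(1-m/2)\,SW(1,0)$. For $m=1/2$ this is the efficiency ratio $4/3$ noted in \cite{YPB}.

Both mechanisms also work when the temperatures change gradually. For (O) this is part~1 of Lemma~\ref{lem:trap}. For (H) only step~(c) needs checking. While $x>q$, we have $\dot v>0$ whenever $y\le1/2$, at any $T_y$. So $y$ cannot fall back to $p<1/2$, and $x$ keeps increasing.

\section{Application: Taxation}

In \cite{WHOBJ,YPB}, a flat tax at rate $\tau$ on a player with base temperature $T_0$ is modeled by the temperature $T_0/(1-\tau)$. Mechanism (O) only raises temperatures, so taxes implement it whenever $T_0\le\min\{T_x^*,T_y^*\}$. For the target $(0.99,0.6)$ of Example~\ref{ex:mixed}, we get $T_x^*\approx0.435$, $T_y^*\approx2.34$ and $k\ell<0.06$, so Lemma~\ref{lem:trap} applies. If $T_0=0.4$ and the population starts near $(1,1)$, tax rates of about $8\%$ and $83\%$ raise its pre-tax welfare from about $15$ to $16.89$.

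\section{Connection to previous works}

The two mechanism theorems are due to Yang, Piliouras and Basanta \cite{YPB}, and so are several of our ingredients. Formula \eqref{eq:temps} is their first form of representation, and the idea of aiming near an edge of the square is theirs. The threshold in (H) is their $T_B$, above which they show that no QRE has $x<1/2$. We obtain it from a bound along trajectories, which removes the need for a convergence theorem. Their description of the bifurcation diagram is of independent interest, and we neither use nor reprove it.

Wolpert et al.\ \cite{WHOBJ} showed earlier, through examples, that temporary player-specific taxes can lead to a better equilibrium. Kianercy and Galstyan \cite{KG} analyzed the rest points of $2\times2$ Q-learning, and both the coordinates $(u,v)$ and the Jacobian criterion appear in their work.

Among later papers, the closest is by Leonardos and Piliouras \cite{LP}. They study equilibrium selection by combining a potential function with a description of where the QREs of a coordination game lie, and they observe that exploration by a single agent can suffice. Leonardos et al.\ \cite{LSCP} prove a hysteresis theorem for a single population, after determining the number and stability of its QREs at every temperature. We know of no proof of the optimal control theorem other than the one in \cite{YPB}.

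Finally, system \eqref{eq:dyn} is cooperative: each variable helps the other to grow. Invariant quadrants and comparison with the linearization are standard tools for concave cooperative systems \cite{Smith}, and Hofbauer and Sandholm \cite{HS} used cooperative dynamics to study learning in supermodular games. Lemma~\ref{lem:trap} is an elementary instance of these ideas. What we add is the observation that this lemma and the estimate $\dot v\ge-b_Y-T_yv$ can replace the bifurcation analysis.

\section{Conclusion}

The guarantees of the hysteresis and optimal control mechanisms do not depend on the shape of the bifurcation diagram. The first holds because a hot player stays close to uniform play. The second holds because, near an edge of the square, the cold player's sensitivity $x^*(1-x^*)$ vanishes much faster than its temperature $T_x^*$. Neither argument uses the topology of the plane, and it would be interesting to see how far they carry over to coordination games with more players.

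\end{document}
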